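\documentclass[a4paper, 11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[english]{babel}

\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Uniqueness and Non-Uniqueness for the Dyadic Model\\ with Arbitrary Signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Leray-Hopf solutions of the inviscid dyadic model with coefficients $k_n\geq0$. We extend the uniqueness theorem of Barbato, Flandoli and Morandin from $k_n\leq C2^n$ to the optimal range $\log(1+k_n)=o(2^n)$, and from their class $\mathcal K$ to a strictly larger one. For $k_n=\lambda^n$ with $\lambda\geq2^{12}$ we prove uniqueness for every initial condition in $l^2$. In general unconditional uniqueness is false: for suitable coefficients comparable to $2^n$, one initial condition has a continuum of Leray-Hopf solutions.
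\end{abstract}

\section{Introduction}
The dyadic model goes back to Desnyansky and Novikov \cite{DN} and to Katz and Pavlovi\'c \cite{KP}. It imitates the transfer of energy between scales in the Euler equations; see \cite{CDF} for a survey. It is the system
\begin{equation}\label{eq:dyadic}
\dot X_n=k_{n-1}X_{n-1}^2-k_nX_nX_{n+1},\qquad X_n(0)=x_n,\qquad n\geq1,
\end{equation}
where $k_n\geq0$, $k_0=0$ and $X_0\equiv0$. We work in $H=l^2$, with norm $\|\cdot\|$, and write $y^\pm=\max(\pm y,0)$.

\begin{definition}
A \emph{solution} is a map $X:[0,\infty)\to H$ whose components are $C^1$ and satisfy \eqref{eq:dyadic}. It is a \emph{Leray-Hopf solution} if $\|X(t)\|$ is non-increasing.
\end{definition}

Every $x\in H$ has a Leray-Hopf solution, and without the energy inequality uniqueness fails \cite{BFM2}. The known uniqueness results restrict both the coefficients and the negative components. To measure the latter, set
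\[
A_N(T)=\int_0^T\max_{1\leq n\leq N}k_nX_{n+1}^-(t)\,dt .
\]

\begin{definition}
A solution is of \emph{class $\mathcal K$} if $\sup_NA_N(T)<\infty$ for every $T$. It is of \emph{class $\mathcal K^*$} if, for every $T$,
\[
\limsup_{N\to\infty}\frac{A_N(T)}N<\frac{\log2}2 .
\]
\end{definition}

Barbato, Flandoli and Morandin \cite{BFM1} introduced $\mathcal K$. They proved that Leray-Hopf solutions of class $\mathcal K$ are unique when $k_n\leq C2^n$, and asked whether all Leray-Hopf solutions belong to $\mathcal K$. Barbato and Morandin \cite{BM} later proved uniqueness for non-negative data and $k_n=\lambda^n$, for any $\lambda>1$. Our first theorem contains both results.

\begin{theorem}\label{th:uniq}
Assume that
\begin{equation}\label{eq:growth}
\liminf_{n\to\infty}2^{-n}\log(1+k_n)=0 .
\end{equation}
Then each $x\in H$ has at most one Leray-Hopf solution of class $\mathcal K^*$.
\end{theorem}

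\begin{corollary}\label{cor}
Assume \eqref{eq:growth} and let $x\in H$.
\begin{enumerate}
\item[(i)] If $\sup_nk_n^2\sum_{i>n}(x_i^-)^2<\infty$, then $x$ has exactly one Leray-Hopf solution.
\item[(ii)] If $x$ has finitely many negative components, it has exactly one solution.
\item[(iii)] The initial conditions with exactly one Leray-Hopf solution form a dense $G_\delta$ subset of $H$.
\end{enumerate}
\end{corollary}

Condition \eqref{eq:growth} is optimal, even for positive data.

\begin{theorem}\label{th:sharp}
Let $\varepsilon>0$ and $k_n=\exp(\varepsilon2^n)$. The initial condition $x_n=2^{-n}$ has at least two Leray-Hopf solutions, both with non-negative components.
\end{theorem}

The question of \cite{BFM1} has a negative answer, in particular for $k_n=2^n$.

\begin{proposition}\label{pr:notK}
Let $k_n=\lambda^n$ with $\lambda>1$, and let $x_n=-\lambda^{-\sigma n}$ with $0<\sigma<1$. No Leray-Hopf solution with initial condition $x$ is of class $\mathcal K$.
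\end{proposition}

The larger class $\mathcal K^*$ does reach such data, and for large $\lambda$ it contains all Leray-Hopf solutions.

\begin{theorem}\label{th:all}
Let $\lambda>1$, $K\geq1$ and $\lambda^n\leq k_n\leq K\lambda^n$ for $n\geq1$. There is $\sigma_0=\sigma_0(\lambda,K)<1$ such that every $x\in H$ with $x_n^-=O(\lambda^{-\sigma n})$ for some $\sigma>\sigma_0$ has exactly one Leray-Hopf solution.

If $k_n=\lambda^n$ and $\lambda\geq2^{12}$, then every $x\in H$ has exactly one Leray-Hopf solution.
\end{theorem}

One would like to delete the hypothesis ``of class $\mathcal K$'' from the theorem of \cite{BFM1} altogether. The case $\lambda=2$ of our last theorem shows that this is impossible. The theorem also shows that $\sigma_0$ cannot be kept away from $1$ uniformly in $K$.

\begin{theorem}\label{th:non}
Let $\lambda>1$ and $0<\sigma<1$. Let $k_n=\lambda^n$ for odd $n$ and $k_n=K\lambda^n$ for even $n\geq2$. If $K$ is large enough, there is an initial condition with $-\lambda^{-\sigma(n-1)}\leq x_n<0$ for all $n$ which has a continuum of Leray-Hopf solutions.
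\end{theorem}

One case is not settled here: uniqueness for \emph{every} $x\in H$ when $k_n=\lambda^n$ exactly and $1<\lambda<2^{12}$. This includes $k_n=2^n$. By Theorem \ref{th:non}, it cannot be proved from the order of growth of $k_n$ alone.

Related results are known for viscous models with geometric coefficients. Filonov \cite{Fil} proved uniqueness for data with finitely many negative components, and for data of any sign that decay fast enough. Filonov and Khodunov \cite{FK} obtained non-uniqueness with an external force. Palasek \cite{Pal} obtained it without force for the Obukhov model, which has a different nonlinearity. Our counterexamples share with his the grouping of modes in pairs, the breaking of parity (Theorem \ref{th:sharp}) and the topological choice of the initial condition (Theorem \ref{th:non}). Zhang \cite{Zha} studied the viscous model with $k_n=N_0^{b^n}$, $1<b<2$, for smooth non-negative data.

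\section{Elementary facts}
Given a solution $X$, put $E_n=\sum_{j\leq n}X_j^2$, $E=\|X\|^2$ and $F_m=E-E_{m-1}$, with $E_0=0$. Then
\begin{equation}\label{eq:flux}
\dot E_n=-2k_nX_n^2X_{n+1}.
\end{equation}
The first two lemmas are essentially in \cite{BFM1,BFM2}. We prove them to show that no bound on $k_n$ is needed.

\begin{lemma}\label{l:sign}
Let $X$ be a solution. If $X_n(s)\geq0$, then $X_n\geq0$ on $[s,\infty)$. If $x$ has infinitely many non-negative components, or if $E(t)\leq E(0)$ for all $t$, then $X$ is Leray-Hopf.
\end{lemma}

\begin{proof}
The first claim follows from $\dot X_n\geq-k_nX_{n+1}X_n$. If $X(s)$ has infinitely many non-negative components, then by \eqref{eq:flux} infinitely many $E_n$ are non-increasing on $[s,\infty)$, and so is $E$. Otherwise infinitely many components are negative on $[0,s]$. Then infinitely many $E_n$ are non-decreasing on $[0,s]$, so $E(s)\geq E(0)$. This gives the remaining claims.
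\end{proof}

A \emph{Galerkin solution of order $N$} solves the first $N$ equations of \eqref{eq:dyadic}, with $X_n\equiv0$ for $n>N$. It conserves energy, hence is global, and its non-negative components stay non-negative.

\begin{lemma}\label{l:comp}
Let $X^i$ be Leray-Hopf solutions, or Galerkin solutions of orders tending to infinity, with $X^i(0)\to x$ in $H$. Then a subsequence converges, componentwise and locally uniformly in time, to a Leray-Hopf solution with initial condition $x$.
\end{lemma}

\begin{proof}
For fixed $n$, both $X_n^i$ and $\dot X_n^i$ are uniformly bounded. The Arzel\`a-Ascoli theorem and a diagonal argument give a limit that solves \eqref{eq:dyadic}. By Fatou's lemma it satisfies $E(t)\leq\|x\|^2$, so Lemma \ref{l:sign} applies.
\end{proof}

\begin{lemma}\label{l:flux}
Let $X$ be a Leray-Hopf solution, and suppose that $m=1$ or $X_m(t)<0$. Then $F_m$ is non-increasing on $[0,t]$, and for $n\geq m$ and $0\leq s\leq t$,
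\[
\int_s^tk_nX_n^2X_{n+1}^\pm\leq\tfrac12F_m(s).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:sign} and \eqref{eq:flux}, $E_{m-1}$ is non-decreasing on $[0,t]$. This gives the first claim. Choose $\tau\in[s,t]$ with $X_{n+1}\leq0$ on $(s,\tau)$ and $X_{n+1}\geq0$ on $(\tau,t)$. Twice the two integrals are $E_n(\tau)-E_n(s)$ and $E_n(\tau)-E_n(t)$. Now $E_n(\tau)\leq E(s)$, while both $E_n(s)$ and $E_n(t)$ are at least $E_{m-1}(s)$.
\end{proof}

\begin{lemma}\label{l:neg}
A Leray-Hopf solution satisfies $X_m^-(t)^2\leq\sum_{n\geq m}(x_n^-)^2$ for all $m$ and $t$.
\end{lemma}

\begin{proof}
Suppose $X_m(t)<0$, so that $x_m<0$. Let $M\leq\infty$ be maximal such that $x_n<0$ for $m\leq n\leq M$. Then $E_M$ is non-increasing, where $E_\infty=E$. Since $E_{m-1}$ is non-decreasing on $[0,t]$, we get $X_m^2(t)\leq E_M(0)-E_{m-1}(0)$.
\end{proof}

\section{Uniqueness}
We compare two solutions through the weighted distance of \cite{BFM1}. As in \cite{BM}, it is controlled by a flux that mixes the two solutions. The new point is a recursion for this mixed flux in which the coefficients do not appear. It forces the flux to grow either at most linearly or doubly exponentially in $n$.

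\medskip
\begin{proof}[Proof of Theorem \ref{th:uniq}]
Let $X,\tilde X$ be Leray-Hopf solutions of class $\mathcal K^*$ with initial condition $x$. We may assume $\mathcal E:=\|x\|^2>0$. Fix $T>0$ and let $B_N$ be the sum of the quantities $A_N(T)$ of the two solutions. Put $Z=X-\tilde X$, $Y=X+\tilde X$ and
\[
\psi_N=\sum_{n=1}^N2^{-n}Z_n^2,\qquad
M_n=\int_0^Tk_n\bigl(X_n^2\tilde X_{n+1}^++\tilde X_n^2X_{n+1}^+\bigr).
\]
From $\dot Z_n=k_{n-1}Y_{n-1}Z_{n-1}-\frac12k_n(Y_{n+1}Z_n+Y_nZ_{n+1})$ we obtain
\[
\dot\psi_N=-\sum_{n=1}^N2^{-n}k_nY_{n+1}Z_n^2-2^{-N}k_N(X_N^2-\tilde X_N^2)(X_{N+1}-\tilde X_{N+1}).
\]
The last term, with its sign, is at most
\[
2^{-N}k_N\bigl(X_N^2X_{N+1}^-+\tilde X_N^2\tilde X_{N+1}^-+X_N^2\tilde X_{N+1}^++\tilde X_N^2X_{N+1}^+\bigr).
\]
Gronwall's lemma and Lemma \ref{l:flux} with $m=1$ give
\begin{equation}\label{eq:psi}
\psi_N(t)\leq2^{-N}e^{B_N}(\mathcal E+M_N),\qquad0\leq t\leq T.
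\end{equation}

We claim that
\begin{equation}\label{eq:rec}
M_n\leq\mathcal E(2+B_{n+1})+\sqrt{\mathcal EM_{n+1}}.
\end{equation}
Let $\tau$ be the first time in $[0,T]$ at which both $X_{n+1}$ and $\tilde X_{n+1}$ are non-negative, with $\tau=T$ if there is none. If $\tau>0$, one of them, say $X_{n+1}$, is negative on $[0,\tau)$. There the integrand of $M_n$ is at most $\sqrt{\mathcal E}\,k_nX_n^2$, and
\[
\int_0^\tau k_nX_n^2=X_{n+1}(\tau)-x_{n+1}+\int_0^\tau k_{n+1}X_{n+1}X_{n+2}\leq\sqrt{\mathcal E}\,(1+B_{n+1}).
\]
If $\tau<T$, then on $[\tau,T]$ the integrand of $M_n$ equals
\[
\frac d{dt}\bigl(X_{n+1}\tilde X_{n+1}\bigr)+k_{n+1}X_{n+1}\tilde X_{n+1}\bigl(X_{n+2}+\tilde X_{n+2}\bigr).
\]
The derivative contributes at most $\mathcal E$. By the Cauchy-Schwarz inequality and Lemma \ref{l:flux},
\[
\int_\tau^Tk_{n+1}X_{n+1}\tilde X_{n+1}X_{n+2}\leq\Bigl(\frac{\mathcal E}2\int_0^Tk_{n+1}\tilde X_{n+1}^2X_{n+2}^+\Bigr)^{1/2}.
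\]
The same holds with $X$ and $\tilde X$ exchanged, and the two bounds add up to at most $\sqrt{\mathcal EM_{n+1}}$. This proves \eqref{eq:rec}.

Since the solutions are of class $\mathcal K^*$, there is $C\geq8$ with $2+B_{n+1}\leq Cn/2$ for all $n\geq1$. Let $z_n=\max\{1,M_n/(Cn\mathcal E)\}$. As $\sqrt{C(n+1)}\leq Cn/2$, inequality \eqref{eq:rec} gives $z_n\leq\sqrt{z_{n+1}}$. Thus $2^{-n}\log z_n$ is non-negative and non-decreasing. On the other hand $z_n\leq1+2T\sqrt{\mathcal E}\,k_n$, so \eqref{eq:growth} forces $z_n=1$ for all $n$. Hence $M_N\leq CN\mathcal E$.

Finally $\limsup B_N/N<\log2$, so the right-hand side of \eqref{eq:psi} tends to $0$. Since $\psi_N$ is non-decreasing in $N$, we conclude that $Z=0$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Existence follows from Lemma \ref{l:comp}. In case (i), Lemma \ref{l:neg} shows that all Leray-Hopf solutions are of class $\mathcal K$. Case (ii) follows from (i) and Lemma \ref{l:sign}.

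For (iii), fix a bounded metric for the convergence in Lemma \ref{l:comp}, and let $D(x)$ be the diameter of the set of Leray-Hopf solutions starting at $x$. By that lemma $D$ is upper semicontinuous, so $\{D=0\}$ is a $G_\delta$ set. By (ii) it contains all finitely supported sequences.
\end{proof}

Theorem \ref{th:all} rests on a one-sided bound that does not depend on the initial condition. The idea is that no energy enters the modes $n\geq m$ while $X_m$ is negative, so their energy must decay like $t^{-2}$. For positive solutions, decay of the energy was proved in \cite{BFM2}, and related time-averaged estimates in \cite{CFP,BM}.

\begin{proposition}\label{pr:oneside}
Let $\lambda>1$ and $\lambda^n\leq k_n\leq K\lambda^n$ for $n\geq1$, and put
\[
P=\frac{1+\frac83\lambda^{-1/3}}{1-\lambda^{-2/3}},\qquad c=\frac{27}4P^{3/2}K^2\lambda^{-2/3}.
\]
Every Leray-Hopf solution satisfies $k_{m-1}X_m^-(t)\leq c/t$ for all $m\geq2$ and $t>0$.
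\end{proposition}

\begin{proof}
Suppose $X_m(t)<0$. The function $f=K^{-1}\lambda^{m-1/3}\sqrt{F_m}$ is positive and non-increasing on $[0,t]$. Fix $0\leq s_1<s_2\leq t$ and put $h=s_2-s_1$, $\Phi=F_m(s_1)$ and $\theta=hf(s_1)$. We claim that
\begin{equation}\label{eq:decay}
f(s_2)^2\leq P\theta^{-2/3}f(s_1)^2 .
\end{equation}
This is clear if $\theta<1$, so assume $\theta\geq1$. For $n\geq m$ let
\[
q_n=\frac1{h\Phi}\int_{s_1}^{s_2}X_n^2\leq1,\qquad\theta_n=\lambda^{n-m}\theta .
\]
Integrate the equation for $X_{n+1}$ over $[s_1,s_2]$. By the Cauchy-Schwarz inequality and Lemma \ref{l:flux},
\begin{align*}
k_n\int X_n^2&\leq2\sqrt\Phi+\Bigl(\int k_{n+1}X_{n+1}^2|X_{n+2}|\Bigr)^{1/2}\Bigl(k_{n+1}\int|X_{n+2}|\Bigr)^{1/2}\\
&\leq2\sqrt\Phi+\sqrt\Phi\,\bigl(K\lambda^{n+1}h\sqrt{\Phi q_{n+2}}\bigr)^{1/2}.
\end{align*}
Since $\lambda^nh\sqrt\Phi=K\lambda^{1/3}\theta_n$, it follows that
\[
q_n\leq2\lambda^{-1/3}\theta_n^{-1}+\lambda^{1/3}\theta_n^{-1/2}q_{n+2}^{1/4}.
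\]
Hence $y_n=\theta_n^{2/3}q_n$ satisfies $y_n\leq2\lambda^{-1/3}+y_{n+2}^{1/4}$. The number $P_0=1+\frac83\lambda^{-1/3}$ satisfies $2\lambda^{-1/3}+P_0^{1/4}\leq P_0$, so $z_n=\max\{1,y_n/P_0\}$ satisfies $z_n\leq z_{n+2}^{1/4}$. As $z_n\leq\theta_n^{2/3}$ grows at most exponentially, iteration gives $z_n=1$. Therefore
\[
\frac{F_m(s_2)}\Phi\leq\sum_{n\geq m}q_n\leq P_0\sum_{n\geq m}\theta_n^{-2/3}=P\theta^{-2/3},
\]
which is \eqref{eq:decay}.

Rewrite \eqref{eq:decay} as $f(s_2)^3\leq P^{3/2}f(s_1)^2/h$, and let $S=\sup_{0\leq s\leq t}sf(s)<\infty$. Taking $s_1=2s_2/3$ gives $S^3\leq\frac{27}4P^{3/2}S^2$, so $S\leq\frac{27}4P^{3/2}$. To conclude, note that $k_{m-1}|X_m(t)|\leq K^2\lambda^{-2/3}f(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:all}]
With $c$ as in Proposition \ref{pr:oneside}, let
\[
\sigma_0=1-\frac{\log2}{2c\log\lambda}.
\]
We may assume $0\leq\sigma<1$, since every $x\in H$ satisfies the hypothesis with $\sigma=0$. Let $X$ be a Leray-Hopf solution. By Lemma \ref{l:neg} and Proposition \ref{pr:oneside},
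\[
\max_{n\leq N}k_nX_{n+1}^-(t)\leq\min\bigl\{C\lambda^{(1-\sigma)N},\,c/t\bigr\}
\]
for some $C$. Integrating in time, we find
\[
\limsup_{N\to\infty}\frac{A_N(T)}N\leq c(1-\sigma)\log\lambda<\frac{\log2}2 .
\]
So $X$ is of class $\mathcal K^*$, and Theorem \ref{th:uniq} applies.

If $K=1$ and $\lambda\geq2^{12}$, then $P<6/5$ and $c<9\lambda^{-2/3}$. In this range $\lambda^{-2/3}\log\lambda$ is decreasing, so $2c\log\lambda<\frac{216}{256}\log2$. Thus $\sigma_0<0$, and we may take $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:notK}]
Let $X$ be a Leray-Hopf solution and $t_m=\eta\lambda^{-(1-\sigma)m}$, with $\eta>0$ small. We show by induction that $X_m\leq x_m/2$ on $[0,t_m]$.

If $m=1$, or if the claim holds for $m-1$, Lemma \ref{l:flux} bounds $X_{m-1}^2$, $X_m^2$ and $X_{m+1}^2$ by $C\lambda^{-2\sigma m}$ on $[0,t_m]$, with $C=C(\lambda,\sigma)$. Hence $|X_m-x_m|\leq2C\eta\lambda^{-\sigma m}$ there, and the claim follows if $4C\eta\leq1$. Consequently
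\[
\int_{t_{m+1}}^{t_m}k_{m-1}X_m^-\geq\frac\eta{2\lambda}\bigl(1-\lambda^{\sigma-1}\bigr),\qquad m\geq2.
\]
These time intervals do not overlap, so $A_N(t_2)\to\infty$.
\end{proof}

\section{Non-uniqueness}
We start with doubly exponential coefficients, for which even and odd truncations have different limits.

\medskip
\begin{proof}[Proof of Theorem \ref{th:sharp}]
Note that $k_{n+1}=k_n^2$. Choose $n_0$ such that $2^{n+3}(4^{-n}+k_n^{-1})<\log2$ for $n\geq n_0$. Let $X$ be the Galerkin solution of order $N$ with $X_n(0)=2^{-n}$ for $n\leq N$. Its components lie in $[0,1]$. We claim that
\begin{equation}\label{eq:parity}
X_n\geq2^{-n-1}\ \text{ on }[0,1],\qquad\text{if }n_0\leq n\leq N\text{ and }N-n\text{ is even}.
\end{equation}
This holds for $n=N$, because $X_N$ is non-decreasing. Suppose that it holds for $n+2$ and fails for $n$. Then there is $[s,t]\subset[0,1]$ on which $X_n\leq2^{-n}$, with $X_n(s)=2^{-n}$ and $X_n(t)=2^{-n-1}$. The equations for $X_n$ and $X_{n+1}$ give
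\[
\log2\leq k_n\int_s^tX_{n+1},\qquad
k_n^2\,2^{-n-3}\int_s^tX_{n+1}\leq k_n4^{-n}+1 .
\]
This contradicts the choice of $n_0$ and proves \eqref{eq:parity}.

By Lemma \ref{l:comp} we obtain one Leray-Hopf solution as a limit along even $N$, and one along odd $N$. If they were equal, this solution would satisfy $X_n\geq2^{-n-1}$ on $[0,1]$ for all $n\geq n_0$. Then $\int_0^1k_nX_n^2X_{n+1}\to\infty$, against Lemma \ref{l:flux}.
\end{proof}

The rest of the section proves Theorem \ref{th:non}. When $X_{2j+1}<0$, the mode $X_{2j}$ has a strongly unstable negative equilibrium. We tune the initial condition so that each even mode stays close to it for a while. We then show that changing a single high mode makes the even modes change sign early, down to $X_2$.

Put $\rho=\lambda^{-2\sigma}<1$, $\omega=\lambda^2\rho>1$ and $\alpha=1/(\lambda\rho^2)$, and write
\[
X_{2j}=-\frac{\alpha\rho^j}Ku_j,\qquad X_{2j+1}=-\rho^jv_j,\qquad j\geq0.
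\]
The Galerkin system of order $2J+1$ becomes, with $u_0=u_{J+1}=0$,
\begin{align}
\dot u_j&=K\omega^j\bigl(u_jv_j-v_{j-1}^2\bigr),&&1\leq j\leq J,\label{eq:u}\\
\dot v_j&=K^{-1}\omega^j\bigl(\rho^{-1}v_ju_{j+1}-\alpha^2u_j^2\bigr),&&0\leq j\leq J.\label{eq:v}
\end{align}
A component $u_j$ that becomes non-positive stays so. Let
\[
L=2\sqrt{2/(1-\rho^2)},\qquad R=2L^2\geq16,\qquad T_j=\delta\omega^{-j}.
\]
Below, $C$ denotes constants depending only on $\lambda$ and $\sigma$. We first fix $\delta>0$ small in terms of $\lambda,\sigma$, and then take $K$ large in terms of $\lambda,\sigma,\delta$; in particular $K\geq\max\{1,\alpha R,2/\delta\}$. None of these constants depends on $J$.

We call a solution of \eqref{eq:u}--\eqref{eq:v} \emph{admissible} if $v_j(0)=1$ and $u_j(0)\in[0,R]$ for all $j\leq J$.

\begin{lemma}\label{l:apriori}
An admissible solution satisfies $|v_j|\leq L$ and $|u_{j+1}|\leq CK$ on $[0,T_j]$, for $0\leq j\leq J$. Moreover, if $t\leq T_j$ and $|u_j|\leq R+1$ on $[0,t]$, then $|v_j-1|\leq\frac14$ on $[0,t]$.
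\end{lemma}

\begin{proof}
Let $G_j=\bigl(\sum_{n\geq2j}X_n^2\bigr)^{1/2}$, so that $G_j(0)\leq\frac12L\rho^j$. We claim that $G_j\leq L\rho^j$ on $[0,T_j]$. This holds for $j=0$, since $G_0$ is constant. For $j\geq1$ we have
\[
\frac d{dt}G_j^2=2\lambda^{2j-1}X_{2j-1}^2X_{2j}\leq2\lambda^{2j-1}G_{j-1}^2G_j .
\]
By induction, on $[0,T_j]$,
\[
G_j\leq\tfrac12L\rho^j+T_j\lambda^{2j-1}L^2\rho^{2j-2}=L\rho^j\bigl(\tfrac12+\delta\alpha L\bigr)\leq L\rho^j .
\]
This gives the first two bounds. If also $|u_j|\leq R+1$, then \eqref{eq:v} yields $|\dot v_j|\leq C\omega^j$, so $|v_j-1|\leq C\delta\leq\frac14$.
\end{proof}

\begin{lemma}\label{l:slow}
For every $J$ there is an admissible solution such that, for $1\leq j\leq J$,
\[
0\leq u_j\leq R\ \text{ on }[0,T_j],\qquad u_j\geq\tfrac14\ \text{ on }[0,T_j/2].
\]
\end{lemma}

\begin{proof}
For $\xi\in[0,R]^J$, take the admissible solution with $u_j(0)=\xi_j$, and define for $t\in[0,T_j]$
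\[
U_j(t)=K\omega^j\int_t^{T_j}v_{j-1}^2(s)\exp\Bigl(-K\omega^j\int_t^s\max\{v_j,\tfrac12\}\Bigr)ds .
\]
By Lemma \ref{l:apriori}, $0\leq U_j\leq2L^2=R$. The map $\xi\mapsto(U_j(0))_{j}$ is continuous, so it has a fixed point by Brouwer's theorem. Consider the corresponding solution.

As long as $v_j\geq\frac12$ and $t\leq T_j$, the functions $u_j$ and $U_j$ solve the same linear equation with the same initial value. So $u_j=U_j\in[0,R]$, and then $|v_j-1|\leq\frac14$ by Lemma \ref{l:apriori}. By continuity, both facts hold on all of $[0,T_j]$. Also $|v_0-1|\leq\frac14$ on $[0,T_0]$, because $u_0=0$. Hence, for $t\leq T_j/2$,
\[
u_j(t)\geq\tfrac9{16}\cdot\tfrac45\bigl(1-e^{-5K\delta/8}\bigr)\geq\tfrac14 ,
\]
where we used $K\delta\geq2$.
\end{proof}

Put $t_j=T_{j+1}/2$.

\begin{lemma}\label{l:fast}
Let $(u,v)$ be the solution of Lemma \ref{l:slow}. Let $(\tilde u,\tilde v)$ be the admissible solution with the same initial condition, except that $\tilde u_J(0)=0$. Then $\tilde u_1(t_1)\leq0$.
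\end{lemma}

\begin{proof}
Write $p_i=u_i-\tilde u_i$ and $q_i=v_i-\tilde v_i$. Let $s_j\leq\infty$ be the first time at which $\tilde u_i\leq0$ for some $1\leq i\leq j$. We prove by downward induction on $j$ that
\begin{equation}\label{eq:ind}
s_j\leq t_j,\qquad p_i\geq0\ \text{ on }[0,s_j]\ \text{ for }1\leq i\leq j.
\end{equation}
The case $j=1$ gives the lemma, and the case $j=J$ holds because $s_J=0$.

Assume \eqref{eq:ind} for $j+1$, where $1\leq j<J$. If $s_j=s_{j+1}$, there is nothing to prove. Otherwise $\tilde u_{j+1}\leq0$ from time $s_{j+1}\leq t_{j+1}$ on. By Lemma \ref{l:slow} and the inductive hypothesis,
\begin{equation}\label{eq:input}
p_{j+1}\geq0\ \text{ on }[0,t_j],\qquad p_{j+1}\geq\tfrac14\ \text{ on }[t_{j+1},t_j].
\end{equation}

\emph{Step 1: the equations for the difference.} Let $I=[0,t^*]$ be the largest subinterval of $[0,\min\{s_j,t_j\}]$ on which $\tilde u_i\leq R+1$ for $1\leq i\leq j$. On $I$ we have $\tilde u_i\geq0$, and so $v_i,\tilde v_i\in[\frac34,\frac54]$ by Lemma \ref{l:apriori}, for $0\leq i\leq j$. With $V_i=v_i+\tilde v_i$ and $p_0=0$,
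\begin{align*}
\dot p_i&=K\omega^i\bigl(\tilde v_ip_i+u_iq_i-V_{i-1}q_{i-1}\bigr),&&1\leq i\leq j,\\
\dot q_i&=d_iq_i+b_ip_{i+1}-e_ip_i,&&0\leq i\leq j,
\end{align*}
where
\[
d_i=\frac{\omega^i\tilde u_{i+1}}{K\rho},\qquad b_i=\frac{\omega^iv_i}{K\rho},\qquad e_i=\frac{\alpha^2\omega^i(u_i+\tilde u_i)}K .
\]
On $I$ these coefficients satisfy
\[
|d_i|\leq C\omega^i,\qquad\frac{3\omega^i}{4K}\leq b_i\leq\frac{C\omega^i}K,\qquad0\leq e_i\leq\frac{C\omega^i}K .
\]

\emph{Step 2: positivity.} Split $q_i=g_i-h_i$, where
\[
\dot g_i=d_ig_i+b_ip_{i+1},\qquad\dot h_i=d_ih_i+e_ip_i,\qquad g_i(0)=h_i(0)=0 .
\]
Let $\Gamma=4R$ and $r_i=p_i-\Gamma(h_i+g_{i-1})$ for $1\leq i\leq j$, so that $r_i(0)=0$. Put $\kappa_i=K\omega^i\tilde v_i-\Gamma(e_i+b_{i-1})$. A direct computation gives
\begin{align*}
\dot r_i={}&\kappa_ir_i+K\omega^i\bigl(u_ig_i+V_{i-1}h_{i-1}\bigr)\\
&+\bigl[\Gamma(\kappa_i-d_i)-K\omega^iu_i\bigr]h_i+\bigl[\Gamma(\kappa_i-d_{i-1})-K\omega^iV_{i-1}\bigr]g_{i-1}.
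\end{align*}
For $K$ large we have $\kappa_i\geq\frac12K\omega^i$ and $|d_i|,|d_{i-1}|\leq\frac14K\omega^i$. Since $u_i\leq R$ and $V_{i-1}\leq\frac52\leq R$, both square brackets are non-negative.

Now substitute $p_i=r_i+\Gamma(h_i+g_{i-1})$, for $1\leq i\leq j$, in the equations for the $g$'s and $h$'s. The variables $(r_i)_{1\leq i\leq j}$ and $(g_i,h_i)_{0\leq i\leq j}$ then solve a finite linear system with non-negative off-diagonal coefficients and zero initial condition. Its only forcing term is $b_jp_{j+1}$, which is non-negative by \eqref{eq:input}. Hence all these variables are non-negative on $I$.

It follows that $p_i\geq r_i\geq0$, and therefore $\tilde u_i\leq R$ on $I$ for $1\leq i\leq j$. By maximality, $t^*=\min\{s_j,t_j\}$.

\emph{Step 3: growth.} It remains to exclude $s_j>t_j$. In that case $I=[0,t_j]$. The number
\[
\ell=\tfrac12\omega^j(t_j-t_{j+1})=\frac{\delta(\omega-1)}{4\omega^2}
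\]
depends neither on $j$ nor on $K$. By \eqref{eq:input} and the equation for $g_j$, on the second half of $[t_{j+1},t_j]$ we have
\[
g_j\geq e^{-C\delta}\,\frac{3\ell}{16K}\geq\frac\ell{8K}.
\]
Since $u_j\geq\frac14$ there, we get $\dot r_j\geq\frac12K\omega^jr_j+\frac1{32}\ell\omega^j$ on the same interval. Thus, for $K$ large,
\[
r_j(t_j)\geq\frac\ell{16K}\bigl(e^{K\ell/2}-1\bigr)>R .
\]
This is impossible, because $r_j\leq p_j\leq u_j\leq R$ on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:non}]
Let $x^J\in H$ be the initial condition of the solution in Lemma \ref{l:slow}, in the original variables. For $j\leq J$ we have $x^J_{2j+1}=-\rho^j$ and, if $j\geq1$, $-\rho^j\leq x^J_{2j}\leq-\alpha\rho^j/(4K)$. So a subsequence of $(x^J)$ converges in $H$ to some $x$, and $-\lambda^{-\sigma(n-1)}\leq x_n<0$ for all $n$.

Fix $z\in[0,\frac14]$. Let $u_J(0)$ decrease from its value in Lemma \ref{l:slow} to $0$, keeping the other initial values fixed. Then $u_1(t_1)$ varies continuously from a value at least $\frac14$ to a value at most $0$, by Lemmas \ref{l:slow} and \ref{l:fast}. Hence there is a Galerkin solution of order $2J+1$ with $u_1(t_1)=z$ whose initial condition is within $\rho^J$ of $x^J$.

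Along the chosen subsequence these initial conditions converge to $x$, whatever the value of $z$. Lemma \ref{l:comp} gives a Leray-Hopf solution with initial condition $x$ and $X_2(t_1)=-\alpha\rho z/K$. Different values of $z$ give different solutions.
\end{proof}

\end{document}
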